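\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\hypersetup{hidelinks}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Leb}{\mathrm{Leb}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\title[The Quantization Coefficient of a Self-Similar Measure]
{Existence of the Quantization Coefficient for Self-Similar Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\mu$ be a self-similar measure on $\R^d$ with contraction ratios
$s_i$ and weights $p_i$, satisfying the open set condition, and let
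$r>0$. The quantization coefficient of order $r$ is known to exist if
the numbers $\log(p_is_i^r)$ do not lie in a discrete subgroup of $\R$.
We show that this condition is also necessary whenever the support of
$\mu$ is totally disconnected. When $d=1$, we show that it is necessary
for every singular $\mu$, even if the support is an interval. This
solves a problem of Graf and Luschgy for strongly separated systems in
every dimension and for all systems on the line with the open set
condition.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

We study the exact asymptotics of the error made when a self-similar
measure is approximated by a finite set.

Fix $r\in(0,\infty)$. For a finite, compactly supported Borel measure
$\nu$ on $\R^d$, the $n$th \emph{quantization error} of order $r$ is
\begin{equation*}
V_n(\nu)=\min\Bigl\{\int\dist(x,Y)^r\,d\nu(x):
Y\subset\R^d,\ 1\leq\#Y\leq n\Bigr\},
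\end{equation*}
where distances are Euclidean. The finite sets $Y$ are called
\emph{codebooks}. By Zador's theorem, $n^{r/d}V_n(\nu)$ has a positive
and finite limit if $\nu\neq0$ is absolutely continuous. Proofs and
background can be found in \cite{GL2000,LP2023}.

Let $\Phi=\{\phi_i\}_{i=1}^m$, $m\geq2$, be an iterated function system
(IFS) of similitudes of $\R^d$ with ratios $s_i\in(0,1)$, and let
$(p_i)_{i=1}^m$ be a probability vector with positive entries. The
\emph{self-similar measure} of these data is the unique Borel
probability measure with
\begin{equation*}
\mu=\sum_{i=1}^m p_i\,\mu\circ\phi_i^{-1};
\end{equation*}
see \cite{Hutchinson1981}. Its support is the attractor $K$ of $\Phi$.
We always assume the \emph{open set condition} (OSC): for some non-empty
open set $O$, called \emph{feasible}, the sets $\phi_i(O)$ are pairwise
disjoint and contained in $O$. By Schief's theorem \cite{Schief1994},
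$O$ can be chosen to meet $K$. The \emph{strong separation condition}
(SSC) asks that the sets $\phi_i(K)$ be pairwise disjoint. It implies
both the OSC and that $K$ is totally disconnected.

Put $c_i=p_is_i^r$, and define $\beta\in(0,1)$ and $D>0$ by
\begin{equation}\label{eq:exponent}
\sum_{i=1}^m c_i^\beta=1,\qquad \beta=\frac{D}{D+r}.
\end{equation}
Graf and Luschgy \cite{GL2001} proved that, under the OSC,
\begin{equation}\label{eq:bounds}
0<\liminf_{n\to\infty}n^{r/D}V_n(\mu)
\leq\limsup_{n\to\infty}n^{r/D}V_n(\mu)<\infty.
\end{equation}
If the two limits agree, their common value is called the
\emph{quantization coefficient} of $\mu$ of order $r$. The following
problem goes back to their monograph \cite[Section~14]{GL2000}.

\medskip
\noindent\textbf{Question.}
\emph{For which self-similar measures does the quantization coefficient
exist? Can this be decided from the maps and the weights?}
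\medskip

We call the data \emph{arithmetic} if $\log c_1,\ldots,\log c_m$ lie in
a discrete subgroup of $\R$. By results of P\"otzelberger
\cite{Potzelberger2004} and of Graf and Luschgy \cite{GL2005}, the
coefficient exists if the OSC holds and the data are not arithmetic.

In the arithmetic case both outcomes occur. The coefficient exists for
Lebesgue measure on $[0,1]$, while for $r=2$ it does not exist for the
middle-third Cantor measure \cite{GL1997}. To our knowledge,
non-existence has been proved only for particular measures on Cantor
sets, by describing their optimal codebooks; see also
\cite{Kreitmeier2008}. Recent work without separation, such as
\cite{KNZ2023,VermaDubey2026}, concerns the exponent $D$.

Our first result needs no description of the optimal codebooks. It
answers the question for all strongly separated systems, and for a
larger class.

\begin{theorem}\label{thm:disconnected}
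Let $\mu$ be a self-similar measure on $\R^d$ satisfying the OSC, and
let $r>0$. Suppose that $K$ is totally disconnected or, more generally,
that some connected component of $K$ lies in a feasible open set. Then
the quantization coefficient of order $r$ exists if and only if the data
are not arithmetic.
\end{theorem}

On the line, no topological hypothesis is needed.

\begin{theorem}\label{thm:line}
Let $\mu$ be a self-similar measure on $\R$ satisfying the OSC, and let
$r>0$. Then the quantization coefficient of order $r$ exists if and only
if the data are not arithmetic or $\mu$ is absolutely continuous.
\end{theorem}

For normalized Hausdorff measure the criterion does not involve $r$.
Recall that $\Phi$ is \emph{lattice} if the numbers $\log s_i$ lie in a
discrete subgroup of $\R$.

\begin{corollary}\label{cor:hausdorff}
Let $\Phi$ satisfy the OSC and have a totally disconnected attractor $K$
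of dimension $s$. Let $\mu$ be the normalized restriction of
$s$-dimensional Hausdorff measure to $K$. Then the following are
equivalent:
\begin{enumerate}
\item[(i)] the quantization coefficient of $\mu$ exists for some $r>0$;
\item[(ii)] it exists for every $r>0$;
\item[(iii)] $\Phi$ is not lattice.
\end{enumerate}
\end{corollary}

For other weights, the answer may change on every interval of orders.

\begin{corollary}\label{cor:bernoulli}
Let $\mu$ be the law of a number in $[0,1]$ whose binary digits are
independent and equal to $0$ with probability $p\in(0,1)$, where
$p\neq1/2$. The quantization coefficient of order $r$ fails to exist
exactly when
\begin{equation*}
\frac{r-\log_2p}{r-\log_2(1-p)}\in\mathbb{Q}.
\end{equation*}
These orders form a countable dense subset of $(0,\infty)$.
\end{corollary}

Our method starts from an idea of Ma \cite{Ma2026}, who showed that if a
set has a generating IFS with the SSC, then each of its generating
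systems with the OSC has the SSC. Ma counts the chain components of the
set at a given scale. This count is intrinsic, subadditive, and exactly
additive over separated pieces. Being an integer, it cannot lose less
than one unit. Self-similarity then multiplies such a loss, and
integration over the scale produces a contradiction.

The count that we use is the size $N(t)$ of a codebook which is optimal
when each of its points costs $t$. Its integral $L(t)$ is the optimal
total cost; Lagrangians of this kind are standard in quantization, see
\cite{GLL2002}. If the coefficient exists, then $L$ is asymptotic to a
power of $t$, so its second differences are quadratically small. But the
count on an isolated piece of $K$ moves by whole units, and in the
arithmetic case a positive proportion of the copies of that piece move
at the same price. This proves Theorem~\ref{thm:disconnected}. Corners
which cannot cancel play a similar part in the work of Kombrink and
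Winter \cite{KW2020} on Minkowski measurability.

If $K$ is an interval, no piece is isolated, and the copies of a piece
may gain their points at different prices. This is what happens for
Lebesgue measure. For singular $\mu$ we show that the endpoints and
centres of optimal cells are confined to a compact null set. We then
exchange pieces among many nearly optimal partitions at once, and find
that the mean count again changes abruptly in many copies together. The
exchanges rely on the quadrangle inequality, used for quantization by Wu
\cite{Wu1991}. They are modelled on the crossing arguments of Aubry and
Le Daeron \cite{ALD1983} and on optimal transport on the circle
\cite{DSS2010}.

Section~\ref{sec:counting} sets up the counting function, and
Section~\ref{sec:disconnected} proves Theorem~\ref{thm:disconnected}.
Three lemmas on partitions of the line are established in
Section~\ref{sec:partitions} and combined in Section~\ref{sec:line} to
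prove Theorem~\ref{thm:line}. The corollaries are deduced in
Section~\ref{sec:corollaries}. Section~\ref{sec:question} states the
case that we leave open.

\section{Optimal codebooks and counting inequalities}\label{sec:counting}

For a word $w=i_1\cdots i_k$, write
$\phi_w=\phi_{i_1}\circ\cdots\circ\phi_{i_k}$, let $s_w,p_w,c_w$ be the
corresponding products, and put $q_w=c_w^\beta$. Let $O$ be feasible.
Since $K\subset\overline O$, the set $\phi_i(O)$ misses $\phi_j(K)$ for
$j\neq i$. By induction,
\begin{equation}\label{eq:copy}
K\cap\phi_w(E)=\phi_w(K\cap E),\qquad \mu(\phi_w(E))=p_w\mu(E)
\end{equation}
for Borel sets $E\subset O$. If $w\neq w'$ and $c_w=c_{w'}$, then neither
word is a prefix or a suffix of the other. In particular, $\phi_w(O)$
and $\phi_{w'}(O)$ are disjoint.

\begin{definition}
For a compactly supported finite measure $\nu\neq0$ and $t>0$, let
\begin{equation*}
L_\nu(t)=\min_{n\geq1}\bigl(V_n(\nu)+tn\bigr)
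=\min_Y\Bigl(\int\dist(x,Y)^r\,d\nu(x)+t\,\#Y\Bigr).
\end{equation*}
A minimizing codebook is called \emph{$t$-optimal}. We write $N_\nu(t)$
for the least size of such a codebook, and set $L=L_\mu$ and $L_0=0$.
\end{definition}

Near each $t>0$, the function $L_\nu$ is a minimum of finitely many
affine functions. It is thus concave, with right derivative $N_\nu$.
Moreover, $L_\nu(t)\to0$ as $t\to0$. We measure concavity by
\begin{equation*}
\Delta_\eta f(t)=2f(t)-f(t-\eta)-f(t+\eta).
\end{equation*}

\begin{lemma}\label{lem:counting}
The following statements hold.
\begin{enumerate}
\item[(i)] If $\nu=\nu_1+\cdots+\nu_k$, then
$L_\nu(t)\leq\sum_jL_{\nu_j}(t)$. Equality holds if some $t$-optimal
codebook $Y$ for $\nu$ has disjoint subsets $Y_j$ with
$\dist(x,Y)=\dist(x,Y_j)$ for $\nu_j$-almost every $x$.
\item[(ii)] If $\nu$ has infinite support, there are arbitrarily small
$t>0$ such that $\Delta_\eta L_\nu(t)\geq\eta$ for all $0<\eta<t$.
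\end{enumerate}
\end{lemma}

\begin{proof}
The inequality in (i) follows by taking the union of optimal codebooks.
The reverse inequality follows by using $Y_j$ as a codebook for $\nu_j$.

For (ii), note that $N_\nu\leq n$ on $(0,\infty)$ would give
$L_\nu\geq V_n(\nu)>0$, which is false. Hence the monotone,
integer-valued function $N_\nu$ has jumps at arbitrarily small $t$. At
each of them the slope of $L_\nu$ falls by at least $1$.
\end{proof}

The next lemma records the two facts that will be played against each
other.

\begin{lemma}\label{lem:two-facts}
The following statements hold.
\begin{enumerate}
\item[(i)] Suppose that the quantization coefficient exists, and let
$0<t_0\leq t_1$. There is a constant $C$ such that
\begin{equation}\label{eq:smooth}
\Delta_{\theta\eta}L(\theta t)\leq(C\eta^2+o(1))\,\theta^{1-\beta}
\qquad\text{as }\theta\to0,
\end{equation}
uniformly in $t\in[t_0,t_1]$ and $0<\eta\leq t_0/2$.
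\item[(ii)] Suppose that the data are arithmetic, and let
$W_\lambda=\{w:c_w=\lambda\}$. There are a constant $c>0$ and a sequence
of numbers $\lambda\to0$ for which
\begin{equation}\label{eq:many}
\#W_\lambda\geq c\lambda^{-\beta}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $V_n(\mu)\sim C_0n^{-r/D}$. The minimizing $n$ in the
definition of $L(t)$ tends to infinity as $t\to0$. Hence
\begin{equation}\label{eq:power}
L(t)\sim\min_{x>0}\bigl(C_0x^{-r/D}+tx\bigr)=C_0'\,t^{1-\beta},
\end{equation}
with $C_0'>0$, and (i) follows from Taylor's formula.

For (ii), write $c_i=\lambda_0^{k_i}$ with positive integers
$k_i\leq k$. Given $l\geq1$, stop each infinite word at its first prefix
$w$ with $c_w\leq\lambda_0^l$. By \eqref{eq:exponent}, these prefixes
satisfy $\sum c_w^\beta=1$. Since $c_w$ takes at most $k$ values on them,
one of these values satisfies \eqref{eq:many} with $c=1/k$.
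\end{proof}

From now on, $\lambda$ tends to zero along this sequence.

\section{Proof of Theorem~\ref{thm:disconnected}}\label{sec:disconnected}

We first find a piece of $K$ whose copies are quantized independently of
their surroundings. Under the OSC, a distant part of $K$ with little
mass might borrow points of the codebook from such a copy. We prevent
this by placing the piece inside the convex hull of a cylinder.

\begin{lemma}\label{lem:isolated}
Under the hypotheses of Theorem~\ref{thm:disconnected}, there are $t_1>0$
and a non-empty set $S\subset K$, open and closed in $K$, with the
following property. If $W_\lambda\neq\varnothing$ and $\nu_\lambda$ is
the restriction of $\mu$ to the complement of
$\bigcup_{w\in W_\lambda}\phi_w(S)$, then
\begin{equation}\label{eq:additive}
L(\lambda t)=L_{\nu_\lambda}(\lambda t)
+\lambda\,\#W_\lambda\,L_{\mu|_S}(t)\qquad\text{for }0<t\leq t_1.
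\end{equation}
\end{lemma}

\begin{proof}
The affine hull of $K$ is invariant under $\Phi$, and projecting a
codebook onto it does not increase the error. We may therefore assume
that it is $\R^d$. Let $O$ be a feasible set containing a component of
$K$. In a compact space, a component is the intersection of its clopen
neighbourhoods. So $O$ contains a non-empty clopen subset $S_0$ of $K$.
By \eqref{eq:copy}, every $\phi_w(S_0)$ is clopen in $K$.

We claim that $K$ meets the interior of $\conv K$. If not, every point of
$K$ has a supporting hyperplane. Given $\varepsilon>0$, the set $K$ is
then covered by finitely many closed sets
\begin{equation*}
\{y\in K:\langle z-y,e\rangle\leq\varepsilon|z-y|
\text{ for all }z\in K\},\qquad |e|=1.
\end{equation*}
One of them has interior in $K$, and so contains a cylinder $\phi_w(K)$.
After rescaling, $K$ has width at most $\varepsilon\diam K$. This is
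impossible for small $\varepsilon$.

Choose $y_0\in K$ and $\kappa>0$ such that the closed ball
$B(y_0,3\kappa)$ lies in $\conv K$. Suppose that a finite set $Y$ comes
within $\kappa$ of every point of $K$, and that
$a\in Y\cap B(y_0,\kappa)$ is a nearest point of $Y$ to some $x\neq a$.
Then there is $a'\in Y$ with
\begin{equation*}
\langle a'-a,x-a\rangle\geq\kappa|x-a|,\qquad
|a'-a|\leq\diam K+2\kappa.
\end{equation*}
Expanding $|x-a'|^2\geq|x-a|^2$ gives
\begin{equation}\label{eq:shield}
|x-y_0|\leq\rho:=\kappa+(\diam K+2\kappa)^2/(2\kappa).
\end{equation}
Take words $u,v$ with $\phi_u(B(y_0,\rho))\subset O$ and
$\phi_v(K)\subset B(y_0,\kappa/2)$, and put $S=\phi_{uv}(S_0)$. Fix
$0<\varepsilon<s_u\kappa/2$ with $2\varepsilon<\dist(S,K\setminus S)$,
and choose
\begin{equation*}
0<t_1<(2^r-1)(\varepsilon/3)^r\inf_{x\in K}\mu(B(x,\varepsilon/3)).
\end{equation*}

Let $t\leq t_1$, let $Y$ be $\lambda t$-optimal for $\mu$, and let
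$w\in W_\lambda$. Then
\begin{equation}\label{eq:dense}
\dist(x,Y)\leq s_w\varepsilon\qquad\text{for }x\in\phi_w(K).
\end{equation}
Indeed, $\mu\geq p_w\,\mu\circ\phi_w^{-1}$, so otherwise adding $x$ to
$Y$ would lower the error on $B(x,s_w\varepsilon/3)$ by more than
$\lambda t_1$. Let $Y_w$ consist of the points of $Y$ within
$s_w\varepsilon$ of $\phi_w(S)$. By \eqref{eq:dense}, every point of
$\phi_w(S)$ has a nearest point in $Y_w$.

Conversely, let $x\in K$ have a nearest point in $Y_w$. Applying
\eqref{eq:shield} to $\phi_{wu}^{-1}(Y)$, we get $x\in\phi_w(O)$. Thus
$x\in\phi_w(K)$ by \eqref{eq:copy}. By \eqref{eq:dense}, the point
$\phi_w^{-1}(x)$ is within $2\varepsilon$ of $S$, so $x\in\phi_w(S)$.

By optimality, every point of $Y$ is nearest to some point of $K$. Hence
the sets $Y_w$ are disjoint, and $\nu_\lambda$ uses none of them. Now
Lemma~\ref{lem:counting}(i) and \eqref{eq:copy} give
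\eqref{eq:additive}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disconnected}]
The non-arithmetic case is contained in \cite{GL2005}. Assume that the
data are arithmetic and that the coefficient exists. Take $S$ and $t_1$
from Lemma~\ref{lem:isolated}. The set $S$ contains a cylinder, so
Lemma~\ref{lem:counting}(ii) gives $t<t_1/2$ with
$\Delta_\eta L_{\mu|_S}(t)\geq\eta$ for $0<\eta\leq t/2$. Since
$L_{\nu_\lambda}$ is concave, \eqref{eq:many}, \eqref{eq:additive} and
\eqref{eq:smooth} yield
\begin{equation*}
c\eta\lambda^{1-\beta}\leq\Delta_{\lambda\eta}L(\lambda t)
\leq(C\eta^2+o(1))\lambda^{1-\beta}.
\end{equation*}
Letting $\lambda\to0$ gives $c\leq C\eta$, which fails for small $\eta$.
\end{proof}

\section{Partitions of the line}\label{sec:partitions}

In this section $d=1$, the measure $\mu$ is singular, and $K$ contains an
interval. Fix a feasible set $O$ meeting $K$. It contains a cylinder, so
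there is a non-degenerate compact interval $J\subset O\cap K$. Let $x_0$
be its midpoint and $J'$ its closed middle half.

For $a\leq b$, put
\begin{equation*}
h(a,b)=\min_{y\in\R}\int_a^b|x-y|^r\,d\mu(x).
\end{equation*}
The minimum is attained in $[a,b]$, at a point which we call a
\emph{centre}. The function $h$ is continuous because $\mu$ has no atoms.
It satisfies the quadrangle inequality
\begin{equation}\label{eq:quadrangle}
h(a,b)+h(a',b')\leq h(a,b')+h(a',b)\qquad(a\leq a'\leq b\leq b').
\end{equation}
To check this, take centres of $[a,b']$ and $[a',b]$, and use the smaller
for $[a,b]$ and the larger for $[a',b']$.

A \emph{chain} from $a$ to $b$ with $n$ \emph{inner points} is a sequence
$a=z_0\leq\cdots\leq z_{n+1}=b$. Its \emph{error} is
$\sum_jh(z_j,z_{j+1})$, and its \emph{$t$-cost} is its error plus $tn$.
For a compact interval $I$, let $\Lambda_I(t)$ be the least $t$-cost of a
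chain joining its endpoints. Then $\Lambda_I(t)=L_{\mu|_I}(t)-t$ if
$\mu(I)>0$. If $I$ is cut into two intervals $I_1,I_2$, then
\begin{equation}\label{eq:cut}
\Lambda_{I_1}(t)+\Lambda_{I_2}(t)\leq\Lambda_I(t)
\leq\Lambda_{I_1}(t)+\Lambda_{I_2}(t)+t.
\end{equation}
Thus $L(t)-\Lambda_J(t)$ is within $3t$ of a concave function.
Consequently, whenever \eqref{eq:smooth} holds for $L$, it holds for
$\Lambda_J$.

Let $P_t$ be the set of inner points of a chain attaining
$\Lambda_{\conv K}(t)$. We choose it to depend only on $N_\mu(t)$.

\begin{definition}
A set $P\subset J$ is \emph{$t$-admissible} if
$P=J\cap\phi_w^{-1}(P_{c_wt})$ for some word $w$.
\end{definition}

By \eqref{eq:copy} and \eqref{eq:cut}, such a set has the following
properties.
\begin{enumerate}
\item[(A1)] The chain across $J$ with inner points $P$ has $t$-cost at
most $\Lambda_J(t)+2t$.
\item[(A2)] Between any two of its points, $P$ is a chain of least
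$t$-cost.
\item[(A3)] If $\phi_v(J)\subset J$, then $J\cap\phi_v^{-1}(P)$ is
$(t/c_v)$-admissible.
\end{enumerate}
We fix $t_1>0$ such that, in addition,
\begin{enumerate}
\item[(A4)] for $t\leq t_1$, the set $P$ meets every subinterval of $J$
of length $|J|/10$.
\end{enumerate}
To find $t_1$, divide $J$ into twenty equal intervals. Each can be cut
with a positive saving of error, and by \eqref{eq:quadrangle} the same
cut saves at least as much in any larger interval. Take $t_1$ smaller
than these savings. Below, $T=[t_0,t_1]$ with an arbitrary
$t_0\in(0,t_1)$.

The singularity of $\mu$ is used only in the next lemma.

\begin{lemma}\label{lem:null}
There are $\kappa>0$ and a compact set $Z\subset J'\times\R$ with
$(\mu\times\Leb)(Z)=0$ such that the following holds. Let $t\in T$, let
$P$ be $t$-admissible, and let $z\in P\cap J'$ have neighbours
$z_-<z<z_+$ in $P$. Then the centres of $[z_-,z]$ and $[z,z_+]$ are
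$z-\varrho$ and $z+\varrho$, where $\varrho\geq\kappa$ and
$(z,\varrho^r)\in Z$.
\end{lemma}

\begin{proof}
Let $y_-$ and $y_+$ be centres of the two intervals. Deleting $z$ and
using $y_-$ for both must raise the error by at least $t_0$. By uniform
continuity, $y_+-y_-\geq2\kappa$ for a constant $\kappa>0$. Since $\mu$
charges every subinterval of $J$, the point $z$ must be the midpoint of
$y_-$ and $y_+$. Thus $y_\pm=z\pm\varrho$ with $\varrho\geq\kappa$. By
(A4) the same argument applies at $z_\pm$. So each of the two centres is
at least $\kappa$ from both ends of its interval.

Put $U(y)=\int|x-y|^r\,d\mu(x)$ and
\begin{equation*}
\Omega_{z,\varrho}(\delta)
=-\Delta_\delta U(z-\varrho)-\Delta_\delta U(z+\varrho).
\end{equation*}
For $0<\delta<\kappa/2$, move both centres by $\delta$, or both by
$-\delta$, keeping the intervals fixed. The two resulting changes of
error add up to at most $\Omega_{z,\varrho}(\delta)+C\delta^2$, because
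$y\mapsto|x-y|^r$ is smooth for $x$ outside the relevant interval. If we
also move $z$ in the same way, we save at least
$c\delta\,\mu([z,z+\delta/2])$ and $c\delta\,\mu([z-\delta/2,z])$,
respectively. Here $c,C>0$ do not depend on $t$, $P$ or $z$. By (A2),
\begin{equation}\label{eq:second-order}
c\delta\,\mu(B(z,\delta/2))\leq\Omega_{z,\varrho}(\delta)+C\delta^2
\qquad\text{for }0<\delta<\kappa/2.
\end{equation}
Let $Z$ be the set of all $(z,\varrho^r)$ with $z\in J'$ and
$\kappa\leq\varrho\leq|J|$ for which \eqref{eq:second-order} holds. This
set is compact.

Since $\mu$ is singular, $\mu(B(z,\delta))/\delta$ tends to $\infty$ for
$\mu$-almost every $z$, and to $0$ for Lebesgue-almost every $z$. By
Fubini's theorem, it suffices to show that for each $z$ and almost every
$\varrho$,
\begin{equation}\label{eq:liminf}
\liminf_{\delta\to0}\delta^{-2}\Omega_{z,\varrho}(\delta)<\infty.
\end{equation}
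If $r\geq1$, then $U$ is convex, and \eqref{eq:liminf} holds because $U$
is twice differentiable almost everywhere.

Let $r<1$, and let $\nu$ be the sum of the images of $\mu$ under the two
maps $x\mapsto|x-z\pm\varrho|$. For almost every $\varrho$, we have
$\nu([0,x])=o(x)$ as $x\to0$. Put $\chi(s)=|s-1|^r+(s+1)^r-2s^r$. This
function decreases on $[0,1]$ and is negative on $[1,\infty)$. Direct
integration shows that $\Xi(s)=\int_0^s\chi$ is $O(s^{r-1})$ at infinity.
Hence $0<\Xi(s)\leq Cs(1+s)^{r-2}$ for $s>0$. It follows that
\begin{equation*}
\Theta(\delta)=\int x^{-1}\Xi(x/\delta)\,d\nu(x)
\leq\frac C\delta\int(1+x/\delta)^{r-2}\,d\nu(x)
\end{equation*}
is positive and tends to $0$ with $\delta$. Its derivative is
$-\delta^{-r-2}\Omega_{z,\varrho}(\delta)$. So
$\Omega_{z,\varrho}(\delta)<0$ for arbitrarily small $\delta$, which
proves \eqref{eq:liminf}.
\end{proof}

We next count the points of several chains which cross a common window
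$[x,y]$. Let $x'<x<y<y'$, $A=[x',x]$ and $B=[y,y']$. For $a\in A$ and
$b\in B$, let $H_n(a,b)$ be the least error of a chain from $a$ to $b$
with $n$ inner points, all in $[x,y]$. Given \emph{boundary data}
$a_1,\ldots,a_Q\in A$ and $b_1,\ldots,b_Q\in B$, let
\begin{equation*}
\cE(N)=\min\sum_{k=1}^QH_{n_k}(a_k,b_{\pi(k)}),
\end{equation*}
where the minimum is over permutations $\pi$ and integers $n_k\geq0$ with
sum $N$. On $X=A\times B\times\{0,1,\ldots\}$, define
\begin{equation}\label{eq:sigma}
\sigma(a,b,n)=n+1-\frac{\#\{k:a_k>a\}}Q-\frac{\#\{k:b_k<b\}}Q.
\end{equation}
We call $n$ the \emph{level} of $(a,b,n)$. It differs from $\sigma$ by at
most $1$.

\begin{lemma}\label{lem:window}
There is a Borel measure $M$ on $X$, independent of $Q$ and of the
boundary data, with the following properties.
\begin{enumerate}
\item[(i)] For all boundary data and all $N\geq0$,
\begin{equation*}
\cE(N)-\cE(N+1)=M\{\sigma>N/Q\}.
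\end{equation*}
\item[(ii)] Let $a<a'$ in $A$ and $\Gamma_n(b)=H_n(a,b)-H_n(a',b)$. Then
\begin{gather*}
\Gamma_n(y')\geq\Gamma_n(b)\geq\Gamma_{n+1}(y')\geq0\qquad(b\in B),\\
M([a,a')\times B\times\{n\})=\Gamma_n(y')-\Gamma_{n+1}(y').
\end{gather*}
The mirror statement holds for intervals $(b',b]\subset B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Order $\Z\times A$ and $\Z\times B$ lexicographically, using the usual
order on $A$ and the reverse order on $B$. For $\xi=(i,a)$ and
$\zeta=(j,b)$ with $i+j\geq0$, put $G(\xi,\zeta)=H_{i+j}(a,b)$. We claim
that
\begin{equation}\label{eq:mixed}
G(\xi,\zeta)+G(\xi',\zeta')-G(\xi,\zeta')-G(\xi',\zeta)\geq0
\qquad(\xi\leq\xi',\ \zeta\leq\zeta').
\end{equation}
Index an optimal chain $(z_k)$ for $(\xi,\zeta)$ by $-i\leq k\leq j+1$,
and index an optimal chain $(z_k')$ for $(\xi',\zeta')$ by the same rule.
Then $z'_{-i}\geq z_{-i}$ and $z'_{j+1}\leq z_{j+1}$. The termwise minimum
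on the common range, followed by the rest of $z'$, is a chain for
$(\xi,\zeta')$. The termwise maximum, preceded by the beginning of $z'$,
is a chain for $(\xi',\zeta)$. By \eqref{eq:quadrangle}, the total error
has not increased. This proves the claim.

Each $H_n$ is continuous. The Lebesgue--Stieltjes construction therefore
gives a measure $M$ assigning the mass \eqref{eq:mixed} to
$[\xi,\xi')\times[\zeta,\zeta')$. It is invariant under
$(i,j)\mapsto(i+1,j-1)$. We restrict it to the fundamental domain $i=0$,
which is $X$. Part (ii) follows from
$(n,y')\leq(n,b)<(n+1,y')$.

For (i), number the data so that $a_1\leq\cdots\leq a_Q$ and
$b_1\geq\cdots\geq b_Q$. Put $\xi_{iQ+k}=(i,a_k)$ and
$\zeta_{jQ+k}=(j,b_k)$ for $1\leq k\leq Q$. Consider $Q$ chains competing
in $\cE(N)$. If one step lies strictly inside another, we may exchange
their right ends without increasing the error, by \eqref{eq:quadrangle}.
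After finitely many exchanges, each of the $N+2Q$ points, apart from the
last $Q$, is joined to the point $Q$ places later in increasing order.
In this arrangement, a chain with $n$ inner points joins $a_k$ to
$b_{k'}$ exactly when $nQ+k+k'=N+Q+1$. Hence
\begin{equation*}
\cE(N)=\sum_{k=1}^QG(\xi_k,\zeta_{N+Q+1-k}).
\end{equation*}
The summand has period $Q$ in $k$. Shifting the index, we get for
$N\geq1$
\begin{align*}
\cE(N-1)-2\cE(N)+\cE(N+1)
&=\sum_{k=1}^QM\bigl([\xi_k,\xi_{k+1})\times
[\zeta_{N+Q-k},\zeta_{N+Q+1-k})\bigr)\\
&=M\{\sigma=N/Q\}.
\end{align*}
The last equality holds because $Q\sigma=k+k'-Q$ on the part of $X$ in
$[\xi_k,\xi_{k+1})\times[\zeta_{k'},\zeta_{k'+1})$. Thus $\cE$ is convex.
It is also bounded, so its first differences tend to zero. Summation
gives (i).
\end{proof}

Finally, we show that a suitable random admissible set looks almost the
same in most copies of a given cylinder, and depends slowly on the price.
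We use the maximum norm on $\R^p$.

\begin{lemma}\label{lem:average}
Let $E_1,\ldots,E_p\subset J$ be intervals and let $\delta>0$. There are
measurable maps $f_v:T\to[0,1]^p$, indexed by words, and a continuous map
$f:T\to[0,1]^p$ with the following properties.
\begin{enumerate}
\item[(i)] Let $\theta>0$. For almost every $t\in T$ there is a random
$\theta t$-admissible set $P$, taking finitely many values, such that
\begin{equation*}
f_v(t)=\bigl(\Pr(P\cap\phi_v(E_j)\neq\varnothing)\bigr)_{j=1}^p
\end{equation*}
for all $v\in W_\theta$ with $\phi_v(J)\subset J$.
\item[(ii)] There are arbitrarily long words $v$ such that
\begin{equation*}
\sum_{w\in W_\theta}q_w\int_T|f_{wv}-f|\,dt\leq\delta
\qquad\text{for every }\theta>0.
\end{equation*}
\end{enumerate}
\end{lemma}

\begin{proof}
For each of the countably many intervals $E=\phi_v(E_j)$, put
\begin{equation*}
g_E^{(k)}(t)=\frac1k\sum_{|w|<k}q_w\,
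\mathbf 1\{P_{c_wt}\cap\phi_w(E)\neq\varnothing\}\in[0,1].
\end{equation*}
Along a subsequence, all these functions have weak$^*$ limits $g_E$ in
$L^\infty(0,\infty)$. Replacing the range $|w|<k$ by $1\leq|w|\leq k$
changes $g_E^{(k)}$ by at most $1/k$. So
$g_E(t)=\sum_iq_i\,g_{\phi_i(E)}(c_it)$ almost everywhere. Setting
$f_v(t)=(g_{\phi_v(E_j)}(c_vt))_{j=1}^p$, we obtain
\begin{equation}\label{eq:harmonic}
f_v=\sum_{i=1}^mq_if_{iv}.
\end{equation}

Part (i) concerns finitely many intervals $E\subset J$. The vector
$(g_E^{(k)}(\theta t))_E$ lies in the convex hull of the finitely many
vectors $(\mathbf 1\{P\cap E\neq\varnothing\})_E$ with $P$
$\theta t$-admissible. By Mazur's lemma, so does its weak limit for almost
every $t$. This proves (i).

Let $\omega_1,\omega_2,\ldots$ be independent letters with law $(q_i)$.
By \eqref{eq:harmonic}, $f_{\omega_k\cdots\omega_1}$ is a bounded
martingale in the Hilbert space $L^2(T;\R^p)$. Let $f_\infty$ be its
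limit. By separability there is a continuous $f:T\to[0,1]^p$ such that
$\Upsilon=\int_T|f_\infty-f|\,dt$ is less than $\delta$ with positive
probability. Since
$\mathbb E(\Upsilon\mid\omega_1,\ldots,\omega_k)\to\Upsilon$ almost
surely, there are arbitrarily long $v$ with
$\mathbb E(\Upsilon\mid\omega_{|v|}\cdots\omega_1=v)<\delta$. Given this
event, the events $\omega_{|wv|}\cdots\omega_1=wv$, $w\in W_\theta$, are
disjoint and have probabilities $q_w$. Jensen's inequality gives (ii).
\end{proof}

\section{Proof of Theorem~\ref{thm:line}}\label{sec:line}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
The coefficient exists for non-arithmetic data by \cite{GL2005}, and for
absolutely continuous $\mu$ by Zador's theorem and \eqref{eq:bounds}.
Assume that it exists although the data are arithmetic and $\mu$ is not
absolutely continuous. The singular part of $\mu$ satisfies the same
equation as $\mu$, so $\mu$ is singular by uniqueness. By
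Theorem~\ref{thm:disconnected}, $K$ contains an interval. Hence
Section~\ref{sec:partitions} applies.

\smallskip
\emph{Step 1: the window.}
Choose words $u_1,u_2$ such that $\phi_{u_1}(\conv K)$ and
$\phi_{u_2}(\conv K)$ are disjoint subintervals of $J$, in this order. Let
$I_0$ be the gap between them. Put $u=u_1u_2$ and $u'=u_2u_1$, so that
$c_u=c_{u'}$.

Since $I_0$ contains a cylinder, \eqref{eq:power} shows that
$\Lambda_I(t)$ is comparable to $t^{1-\beta}$ for small $t$, uniformly
over intervals $I\supset I_0$. By concavity, its one-sided slopes are
comparable to $t^{-\beta}$. We can therefore fix $t_0\in(0,t_1)$ and $c>0$
such that, for all small $\theta$ and all $I\supset I_0$,
\begin{equation}\label{eq:drop}
\Lambda_I'(\theta t_0+)-\Lambda_I'(\theta t_1+)\geq c\theta^{-\beta}.
\end{equation}
This fixes $T$, $\kappa$ and $Z$. From here on, the positive constants
$c$ and $C$ depend only on the objects chosen so far.

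Let $v$ be a long word, to be specified in Step~5, and put
\begin{equation*}
x=\phi_{uv}(x_0),\qquad y=\phi_{u'v}(x_0),\qquad R=c_{uv}^{-\beta}.
\end{equation*}
Let $A=\phi_{uv}(J')\cap(-\infty,x]$ and
$B=\phi_{u'v}(J')\cap[y,\infty)$. We use Lemma~\ref{lem:window} for this
window, \emph{dividing $H_n$, $\cE$ and $M$ by $c_{uv}$}. For given
boundary data, let $F(t)=\min_N(\cE(N)+tN)$. A minimizing $N$ satisfies
\begin{equation}\label{eq:slope}
M\{\sigma>N/Q\}\leq t\leq M\{\sigma\geq N/Q\},
\end{equation}
where the second inequality is omitted if $N=0$. Let $\tau_n$ be the
$M$-measure of the set of points of level at least $n$, and put
$\tau_n=\infty$ for $n<0$. For $Q=1$, \eqref{eq:slope} implies
\begin{equation}\label{eq:tau}
\tau_{N+2}\leq t\leq\tau_{N-1}.
\end{equation}
If moreover $a_1=x$ and $b_1=y$, then
$c_{uv}F(t)=\Lambda_{[x,y]}(c_{uv}t)$. So \eqref{eq:drop} gives
\begin{equation}\label{eq:levels}
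\#\{n:\tau_n\in T\}\geq cR.
\end{equation}

Let $P$ be $c_{uv}t$-admissible with $t\in T$. Let $a(P)$ be its last
point below $x$, let $b(P)$ be its first point above $y$, and let
$N(P)=\#(P\cap[x,y])$. By (A3) and (A4), $a(P)\in A$ and $b(P)\in B$. By
(A2), the number $N(P)$ satisfies \eqref{eq:tau}.

\smallskip
\emph{Step 2: summation over the copies.}
Put $\theta=c_u\lambda c_{uv}$. The intervals $\phi_{uw}(J)$,
$w\in W_\lambda$, are disjoint subsets of $J$. Let $t\in T$, and let
$P^1,\ldots,P^Q$ be $\theta t$-admissible. For each $w\in W_\lambda$, the
sets $P_w^k=J\cap\phi_{uw}^{-1}(P^k)$ are $c_{uv}t$-admissible. Let
$\sigma_w$ and $F_w$ belong to the boundary data $a(P_w^k)$, $b(P_w^k)$,
$1\leq k\leq Q$.

In each copy of the window, remove the parts of the $Q$ chains between
these boundary points. Given $t'>0$, insert the images of $Q$ chains
which attain $F_w(t')$. The remaining parts may be reconnected in a new
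way, but we still have $Q$ chains across $J$. Hence
\begin{equation*}
Q\Lambda_J(\theta t')\leq\ell(t')+\theta\sum_wF_w(t'),
\end{equation*}
where $\ell$, the cost of the remaining parts, is affine in $t'$. At
$t'=t$, the right side is at most $Q\Lambda_J(\theta t)+2Q\theta t$ by
(A1). For $0<\eta\leq t_0/4$ we deduce, using \eqref{eq:smooth} for
$\Lambda_J$, that
\begin{equation}\label{eq:sum}
\frac1Q\sum_w\Delta_{2\eta}F_w(t)
\leq\frac1\theta\Delta_{2\theta\eta}\Lambda_J(\theta t)+4t
\leq(C\eta^2+o(1))\theta^{-\beta}.
\end{equation}

Suppose now that $0\leq s'<s''$ and that
\begin{equation}\label{eq:steep}
M\{\sigma_w>s'\}<t+\eta,\qquad M\{\sigma_w\geq s''\}>t-\eta
\end{equation}
for at least half of the words $w\in W_\lambda$. For these words,
\eqref{eq:slope} shows that $F_w/Q$ has slope at least $s''$ to the left
of $t-\eta$ and at most $s'$ to the right of $t+\eta$. Thus
$\Delta_{2\eta}F_w(t)\geq Q\eta(s''-s')$. The other terms of
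\eqref{eq:sum} are non-negative by concavity. Since
$\theta^{-\beta}\leq CR\,\#W_\lambda$ by \eqref{eq:many}, we conclude that
\begin{equation}\label{eq:main}
s''-s'\leq CR\eta+o(1).
\end{equation}
Here $o(1)\to0$ as $\lambda\to0$ with $v$ and $\eta$ fixed, uniformly in
all other choices.

\smallskip
\emph{Step 3: spacing of the numbers $\tau_n$.}
Suppose that $\tau_n\in T$, $k>2$ and $\tau_{n+k}>\tau_n-1/R$. Then
\eqref{eq:steep} holds for all boundary data, with $t=\tau_n$,
$\eta=1/R$, $s'=n+1$ and $s''=n+k-1$. By \eqref{eq:main}, $k\leq C$. So
there is an integer $k_0\geq1$, independent of $v$, such that
\begin{equation}\label{eq:spacing}
\tau_n-\tau_{n+k_0}\geq1/R\qquad\text{whenever }\tau_n\in T.
\end{equation}
Put $k_1=k_0+2$, $T_n=[\tau_{n+k_1},\tau_{n-k_1}]$ and
$\cN=\{n:T_n\subset T\}$. By \eqref{eq:levels}, $\#\cN\geq cR$ for long
$v$. Each point lies in the interior of at most $2k_1$ of the intervals
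$T_n$.

\smallskip
\emph{Step 4: the boundary points lie in sets of small $M$-measure.}
A \emph{grid} is a finite subset of $J'$ containing $x_0$ and the
endpoints. Its images under $\phi_{uv}$ and $\phi_{u'v}$ cut $A$ into
\emph{cells} $[a,a')$ and $\{x\}$, and $B$ into cells $(b',b]$ and
$\{y\}$. Call a cell \emph{$n$-active} if it contains $a(P)$ or $b(P)$ for
some $c_{uv}t$-admissible $P$ with $t$ in the interior of $T_n$. For
$n\in\cN$, let $S_n$ be the set of $(a,b,k)\in X$ such that $|k-n|\leq2$
and $a$ or $b$ lies in an $n$-active cell.

We claim the following. Given $\varepsilon>0$ and a sufficiently fine
grid, we can delete from $\cN$ a number of indices bounded independently
of $v$, so that the remaining indices satisfy
\begin{equation}\label{eq:active}
\sum_nM(S_n)\leq C\varepsilon.
\end{equation}
The required fineness does not depend on $v$ either.

Choose $\rho\in(0,\kappa)$ such that the closed $3\rho$-neighbourhood of
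$Z$ has $(\mu\times\Leb)$-measure less than $\varepsilon$. Let the grid
intervals be shorter than $\rho$, and so short that every function
$|\cdot-z|^r$, $z\in J$, varies by less than $\rho$ on each of them.
Consider a cell $[a,a')=\phi_{uv}(E)$ of $A$. With the notation of
Lemma~\ref{lem:window}(ii), put
\begin{equation*}
I_n=\mu(E)^{-1}\bigl[\Gamma_{n+k_1+2}(y'),\Gamma_{n-k_1-1}(y')\bigr]
\subset[0,\infty).
\end{equation*}
Almost every number lies in at most $2k_1+3$ of these intervals. The part
of $[a,a')\times B$ on the levels $n-2,\ldots,n+2$ has $M$-measure at
most $\mu(E)|I_n|$.

Suppose that the cell is $n$-active, as witnessed by $P$. Write $z=a(P)$,
$b=b(P)$ and $N=N(P)$. By \eqref{eq:tau}, $|N-n|\leq k_1+1$, so
$\Gamma_N(b)/\mu(E)\in I_n$. Let $y_-$ and $y_+$ be the centres of the
steps of $P$ ending and starting at $z$. For $\tilde a\in[a,a']$ we have,
with signed integrals,
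\begin{equation*}
\int_{\tilde a}^z|\xi-y_-|^r\,d\mu(\xi)
\leq c_{uv}\bigl(H_N(\tilde a,b)-H_N(z,b)\bigr)
\leq\int_{\tilde a}^z|\xi-y_+|^r\,d\mu(\xi).
\end{equation*}
The upper bound comes from moving $z$ to $\tilde a$ and keeping the centre
$y_+$. For the lower bound, keep $y_-$, end its step at $\tilde a$,
continue by a chain attaining $H_N(\tilde a,b)$, and use (A2). By
Lemma~\ref{lem:null} and \eqref{eq:copy}, it follows that
$\Gamma_N(b)/\mu(E)$ is within $\rho$ of the bounded set
\begin{equation*}
Z_E=\{\pi:(\xi,\pi)\in Z\text{ for some }\xi\in E\}.
\end{equation*}

By the bounded overlap, at most $C/\rho$ of the indices for which our
cell is active have $|I_n|>\rho$. Delete them. For the others, $I_n$ lies
in the closed $2\rho$-neighbourhood $Z_E^+$ of $Z_E$. So the cell
contributes at most $C\mu(E)\Leb(Z_E^+)$ to \eqref{eq:active}. The sets
$E\times Z_E^+$ are disjoint and lie in the $3\rho$-neighbourhood of $Z$.
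The cells of $B$ are treated in the same way, and the claim follows.

\smallskip
\emph{Step 5: an abrupt change of the mean count.}
Fix $\varepsilon\in(0,1)$. Choose a \emph{coarse} grid for which
\eqref{eq:active} holds. Let $p$ be its cardinality, which bounds the
number of cells in $A$ and in $B$, and put $\gamma=1/(2p^2)$. Refine it
to a \emph{fine} grid for which \eqref{eq:active} holds with
$\varepsilon\gamma$ in place of $\varepsilon$. Denote the corresponding
sets by $S_n$ and $S_n'$, so that $S_n'\subset S_n$.

Apply Lemma~\ref{lem:average} to the open intervals between $x_0$ and the
points of the fine grid, with a small $\delta>0$ depending only on
$\varepsilon$ and $\gamma$. Take $v$ from part (ii) of that lemma, as long
as needed. For given $\lambda$, put
\begin{equation*}
e(t)=\frac1{\#W_\lambda}\sum_{w\in W_\lambda}
\bigl(|f_{uwuv}(t)-f(t)|+|f_{uwu'v}(t)-f(t)|\bigr).
\end{equation*}
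By \eqref{eq:many}, $q_{uwu}=q_{uwu'}\geq c/\#W_\lambda$. Hence
$\int_Te\,dt\leq C\delta$. At least $cR$ indices of $\cN$ survive the
deletions of Step~4. By Markov's inequality, one of them satisfies
\begin{equation}\label{eq:good}
|T_n|\leq\frac CR,\quad M(S_n)\leq\frac{C\varepsilon}R,\quad
M(S_n')\leq\frac{C\varepsilon\gamma}R,\quad
\int_{T_n}e\,dt\leq\frac{C\delta}R.
\end{equation}
Fix this $n$. Since $R$ is large, $f$ varies by at most $\gamma/24$ on
$T_n$.

We now define one function which approximates most of the $\sigma_w$. For
$a\in A\setminus\{x\}$, let $a^\circ$ be the left endpoint of the coarse
cell containing $a$ if that cell is not $n$-active. Otherwise, let it be
the left endpoint of the fine cell containing $a$. Let $\psi_A(a)$ be the
coordinate of $f(\tau_n)$ belonging to the interval
$\phi_{uv}^{-1}((a^\circ,x))$, and let $\psi_A(x)=0$. Define $\psi_B$
symmetrically, and put
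\begin{equation*}
\sigma_*(a,b,k)=k+1-\psi_A(a)-\psi_B(b).
\end{equation*}
Outside $S_n$, this function takes at most $p^2$ values in $[n,n+1)$.
Divide $[n,n+1)$ into $2p^2$ intervals of length $\gamma$. At least $p^2$
of them contain none of these values, so one of them, say
$[s,s+\gamma)$, satisfies
\begin{equation}\label{eq:gap}
M\{s\leq\sigma_*<s+\gamma\}\leq C\varepsilon\gamma/R.
\end{equation}

Let $t_*=M\{\sigma_*\geq s\}$. Then $\tau_{n+2}\leq t_*\leq\tau_{n-1}$,
so $[t_*-1/R,t_*+1/R]\subset T_n$ by \eqref{eq:spacing}. By
\eqref{eq:good}, we can choose $t$ such that
Lemma~\ref{lem:average}(i) applies at $t$ and
\begin{equation*}
|t-t_*|<\varepsilon\gamma/R,\qquad
e(t)\leq C\delta/(\varepsilon\gamma)\leq\gamma/48.
\end{equation*}
The last inequality is our condition on $\delta$. Approximate the law of
the random set in that lemma by the uniform law on a list
$P^1,\ldots,P^Q$, so that all the probabilities change by at most
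$\gamma/24$.

For at least half of the words $w\in W_\lambda$, both $f_{uwuv}(t)$ and
$f_{uwu'v}(t)$ are within $\gamma/24$ of $f(t)$. Fix such a word. If the
fine cell of $a\in A\setminus\{x\}$ is not $n$-active, then no point
$a(P_w^k)$ lies in $[a^\circ,a]$. In that case $a(P_w^k)>a$ if and only if
$P_w^k$ meets $(a^\circ,x)$. The proportion of such $k$ is within
$\gamma/8$ of $\psi_A(a)$. The same holds on $B$, and
\eqref{eq:sigma} gives
\begin{equation*}
|\sigma_w-\sigma_*|\leq\gamma/4
\qquad\text{outside $S_n'$, on the levels }n-2,\ldots,n+2.
\end{equation*}
On higher levels both functions exceed $n+1$, and on lower levels both
are less than $n$. Therefore \eqref{eq:good} and \eqref{eq:gap} imply
\begin{align*}
M\{\sigma_w>s+\gamma/4\}
&\leq M\{\sigma_*\geq s\}+M(S_n')
\leq t_*+C\varepsilon\gamma/R,\\
M\{\sigma_w\geq s+3\gamma/4\}
&\geq M\{\sigma_*\geq s+\gamma\}-M(S_n')
\geq t_*-C\varepsilon\gamma/R.
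\end{align*}
Thus \eqref{eq:steep} holds for at least half of the words, with
$s''-s'=\gamma/2$ and $\eta=(C+1)\varepsilon\gamma/R$. Letting
$\lambda\to0$ in \eqref{eq:main}, we obtain
\begin{equation*}
\gamma/2\leq C\varepsilon\gamma.
\end{equation*}
The constant $C$ does not depend on $\varepsilon$, so this is false for
small $\varepsilon$. Hence the coefficient does not exist.
\end{proof}

\section{Proofs of the corollaries}\label{sec:corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:hausdorff}]
Under the OSC, $\mu$ is the self-similar measure with weights
$p_i=s_i^s$; see \cite{Hutchinson1981}. Hence $\log c_i=(s+r)\log s_i$.
For every $r>0$, the data are therefore arithmetic exactly when $\Phi$ is
lattice. Now apply Theorem~\ref{thm:disconnected}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bernoulli}]
The measure belongs to the IFS $\{x/2,(x+1)/2\}$ with weights $(p,1-p)$,
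and it is singular by the strong law of large numbers. The quotient in
the statement is $\log c_1/\log c_2$, so the first assertion follows from
Theorem~\ref{thm:line}. This quotient is a continuous and strictly
monotone function of $r$, which gives the second.
\end{proof}

\section{A question on connected attractors}\label{sec:question}

Our theorems do not cover attractors such as the Sierpi\'nski gasket and
carpet, or singular self-similar measures on a square. They suggest the
following form of the general answer.

\begin{question}\label{qu:connected}
Let $\mu$ be a self-similar measure on $\R^d$, $d\geq2$, satisfying the
OSC and having arithmetic data. If its quantization coefficient exists,
must $\mu$ be absolutely continuous with respect to Lebesgue measure on
the affine hull of $K$?
\end{question}

Section~\ref{sec:counting} applies in this generality. It would thus be
enough to exhibit a piece of $K$ whose mean count changes abruptly, at a
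common price, in a positive proportion of its copies.
Lemma~\ref{lem:isolated} obtains such a piece from a gap surrounding it.
Lemma~\ref{lem:window} instead uses the order of the line, through
\eqref{eq:quadrangle}, to describe the influence of the surroundings by
two monotone functions. Neither device is available for a connected
planar attractor, and we do not know the answer in that case.

\begin{thebibliography}{99}

\bibitem{ALD1983}
S.~Aubry, P.~Y.~Le Daeron,
\emph{The discrete Frenkel--Kontorova model and its extensions. I},
Phys. D \textbf{8} (1983), 381--422.

\bibitem{DSS2010}
J.~Delon, J.~Salomon, A.~Sobolevski,
\emph{Fast transport optimization for Monge costs on the circle},
SIAM J. Appl. Math. \textbf{70} (2010), 2239--2258.

\bibitem{GL1997}
S.~Graf, H.~Luschgy,
\emph{The quantization of the Cantor distribution},
Math. Nachr. \textbf{183} (1997), 113--133.

\bibitem{GL2000}
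S.~Graf, H.~Luschgy,
\emph{Foundations of Quantization for Probability Distributions},
Lecture Notes in Mathematics, vol.~1730, Springer, Berlin, 2000.

\bibitem{GL2001}
S.~Graf, H.~Luschgy,
\emph{Asymptotics of the quantization errors for self-similar
probabilities},
Real Anal. Exchange \textbf{26} (2000/01), 795--810.

\bibitem{GL2005}
S.~Graf, H.~Luschgy,
\emph{The point density measure in the quantization of self-similar
probabilities},
Math. Proc. Cambridge Philos. Soc. \textbf{138} (2005), 513--531.

\bibitem{GLL2002}
R.~M.~Gray, T.~Linder, J.~Li,
\emph{A Lagrangian formulation of Zador's entropy-constrained
quantization theorem},
IEEE Trans. Inform. Theory \textbf{48} (2002), 695--707.

\bibitem{Hutchinson1981}
J.~E.~Hutchinson,
\emph{Fractals and self-similarity},
Indiana Univ. Math. J. \textbf{30} (1981), 713--747.

\bibitem{KNZ2023}
M.~Kesseb\"ohmer, A.~Niemann, S.~Zhu,
\emph{Quantization dimensions of compactly supported probability measures
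via R\'enyi dimensions},
Trans. Amer. Math. Soc. \textbf{376} (2023), 4661--4678.

\bibitem{KW2020}
S.~Kombrink, S.~Winter,
\emph{Lattice self-similar sets on the real line are not Minkowski
measurable},
Ergodic Theory Dynam. Systems \textbf{40} (2020), 221--232.

\bibitem{Kreitmeier2008}
W.~Kreitmeier,
\emph{Optimal quantization for dyadic homogeneous Cantor distributions},
Math. Nachr. \textbf{281} (2008), 1307--1327.

\bibitem{LP2023}
H.~Luschgy, G.~Pag\`es,
\emph{Marginal and Functional Quantization of Stochastic Processes},
Springer, Cham, 2023.

\bibitem{Ma2026}
C.-Y.~Ma,
\emph{Separation conditions for iterated function systems with a common
attractor},
preprint, 2026, arXiv:2609.17190.

\bibitem{Potzelberger2004}
K.~P\"otzelberger,
\emph{The quantization error of self-similar distributions},
Math. Proc. Cambridge Philos. Soc. \textbf{137} (2004), 725--740.

\bibitem{Schief1994}
A.~Schief,
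\emph{Separation properties for self-similar sets},
Proc. Amer. Math. Soc. \textbf{122} (1994), 111--115.

\bibitem{VermaDubey2026}
S.~Verma, S.~Dubey,
\emph{Weaker quantization dimension results for self-similar measures},
preprint, 2026, arXiv:2601.20531.

\bibitem{Wu1991}
X.~Wu,
\emph{Optimal quantization by matrix searching},
J. Algorithms \textbf{12} (1991), 663--673.

\end{thebibliography}
\end{document}
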